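\documentclass[a4paper,USenglish]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}

\newcommand{\nats}{\mathbb{N}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\dia}[1]{\langle #1 \rangle}
\newcommand{\ttrue}{\mathtt{tt}}
\newcommand{\ffalse}{\mathtt{ff}}
\newcommand{\ldl}{\mathrm{LDL}}
\newcommand{\pdl}{\mathrm{PDL}}
\newcommand{\mso}{\mathrm{MSO}}
\newcommand{\cl}{\mathit{cl}}
\newcommand{\co}[1]{\overline{#1}}
\newcommand{\mach}{\mathcal{M}}
\newcommand{\aut}{\mathfrak{B}}

\begin{document}

\title{Regular Guards Are Maximal:\\ A Lindström Theorem for Dynamic Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Linear Dynamic Logic (LDL) and Propositional Dynamic Logic (PDL) guard their modalities by regular languages.
We prove that this choice is maximal: every larger class of guards that is closed under Boolean operations, renaming of letters, and appending regular suffixes makes both logics undecidable.
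This happens even for classes whose own inclusion problem is decidable.
Hence, any decidable extension, such as Visibly Linear Dynamic Logic (VLDL), has to give up one of these closure properties.

The core of the proof is a dichotomy for guards that only measure distance.
LTL with the operators ``eventually, at a distance in $S$'' and ``eventually, at a distance not in $S$'' is decidable exactly when $S$ is ultimately periodic.
No assumption on the growth, density, or computability of $S$ is needed.
We also show that the dichotomy fails if only one of the two operators is present, and that VLDL is not maximal in its own setting.
\end{abstract}

\section{Introduction}

The operators of Linear Temporal Logic (LTL)~\cite{pnueli} say little about the stretch of time between the present and the position they refer to.
Dynamic logics describe this stretch by a language~$G$ of finite words, called a guard.
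The formula $\dia{G}\varphi$ states that $\varphi$ holds after some word from~$G$ has been read.
Propositional Dynamic Logic (PDL)~\cite{fischerladner} interprets such formulas in transition systems, and Linear Dynamic Logic (LDL)~\cite{vardi} interprets them in infinite words.
Both logics use regular guards and have a decidable satisfiability problem.

Regular guards can neither follow a recursion nor measure a non-periodic amount of time.
The search for stronger guards that preserve decidability goes back to Harel, Pnueli, and Stavi~\cite{hps}, and it has produced examples on both sides of the border.
The best known decidable class is that of the visibly pushdown languages~\cite{alur}, both for PDL~\cite{lls} and for LDL.
In the linear-time case, Weinert and Zimmermann~\cite{wz} introduced the resulting logic VLDL.
They showed that deterministic pushdown guards are undecidable, and they remarked that they know of no decidable class of guards beyond the one used in VLDL.

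Visibly pushdown languages have the familiar closure properties of the regular languages, with one reservation: each letter is a call, a return, or a local action, and renaming must respect these types.
One would like to know whether such a reservation is necessary.
Is there any class of guards beyond the regular languages that can be combined and renamed freely and still yields a decidable logic?
We show that there is none.

\subsection{Our contributions}

We call a class of languages \emph{robust} if it contains the regular languages and is closed under Boolean operations, images and inverse images under letter-to-letter morphisms, and concatenation with regular languages on the right.
Our main result, Theorem~\ref{thm:main}, states that the regular languages are the only robust class of guards for which LDL or PDL is decidable.
In the spirit of Lindström's theorem, it characterizes these logics by closure properties and decidability.

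Firstly, we classify the guards that depend only on the length of a word.
We prove that LDL with the guards ``length in $S$'' and ``length not in $S$'' is decidable if, and only if, $S$ is ultimately periodic (Theorem~\ref{thm:distance}).
The difficult sets are those in which both $S$ and its complement have bounded gaps, e.g., Sturmian sets and the Thue--Morse set.
For such sets, an occurrence of a proposition influences positions at every scale, so no information can ever be erased.
We use a recurrence theorem from topological dynamics to simulate registers that only grow.

Secondly, we reduce arbitrary non-regular guards to this case.
Every non-regular language defines a non-periodic set of distances in the limit, and a dynamic logic can evaluate this limit along an infinite path.

Finally, we mark two limits of these results.
LDL remains decidable with the single non-regular guard ``length not a power of two'' (Theorem~\ref{thm:powers}).
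Moreover, the visibly pushdown analogue of our main result is false: VLDL has a decidable extension by guards that are not even context-free (Proposition~\ref{prop:vldl}).

\subsection{Related Work}

Harel, Pnueli, and Stavi~\cite{hps} constructed a recursive one-letter language that makes PDL undecidable.
Harel and Paterson~\cite{hp} proved this for the powers of two, and Harel and Singerman~\cite{hs} for Fibonacci-like sequences.
These arguments rely on the rapid growth of the particular set, see~\cite[Ch.~9]{hkt}.
Decidable non-regular extensions were found by Harel and Raz~\cite{hr} and by Löding, Lutz, and Serre~\cite{lls}.
Bednarczyk~\cite{bednarczyk} surveys them and shows that small additions to the logic destroy decidability.

The closest general results concern language classes and monadic second-order logic (MSO).
Zetzsche, Kuske, and Lohrey~\cite{zkl} proved that a Boolean closed full trio with a non-regular member contains the arithmetical hierarchy.
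Boja\'nczyk, Kelmendi, Stefa\'nski, and Zetzsche~\cite{bksz} proved that MSO becomes undecidable when a non-regular $\omega$-language with a neutral letter is added.
Both results allow letters to be inserted and erased, and then the class itself has an undecidable emptiness problem.
Robust classes have no such operation, and many of them have decidable emptiness and inclusion problems (Example~\ref{ex:tame}).
For these, the undecidability has to come from the temporal operators.

We borrow from~\cite{zkl} the idea of expressing the Myhill--Nerode equivalence by closure properties.
The use of a monotone function to leave the decidable realm is in the tradition of~\cite{er,thomas}, and the treatment of lossy counters in Section~\ref{sec:periodic} is Mayr's~\cite{mayr}.

\section{Preliminaries}

We write $[i,j]$ and $(i,j]$ for intervals of integers, and we number the positions of a word from~$0$ unless stated otherwise.
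A \emph{renaming} is a morphism that maps letters to letters.
For $S \subseteq \nats$, let $\co S = \nats \setminus S$.
We call $S$ ultimately periodic if its characteristic sequence is ultimately periodic.

A sequence $\xi \in \set{0,1}^\nats$ is \emph{uniformly recurrent} if each of its factors occurs infinitely often and with bounded gaps.
We need the Auslander--Ellis theorem, which states that every point of a compact dynamical system is proximal to a uniformly recurrent point~\cite[Thm.~8.7]{furstenberg}.
For the shift on $\set{0,1}^\nats$, it reads as follows.

\begin{proposition}
\label{prop:ae}
For every $\chi \in \set{0,1}^\nats$ there is a uniformly recurrent $\xi \in \set{0,1}^\nats$ such that $\chi$ and $\xi$ agree on arbitrarily long intervals.
\end{proposition}

A Minsky machine is a deterministic program with two counters, initially zero.
Each instruction either increments a counter, or branches on whether a counter is zero and decrements it if it is not.
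The \emph{halting problem} asks whether such a machine reaches its halting state, and it is undecidable~\cite{minsky}.

\section{Dynamic Logics with Non-regular Guards}

Formulas of LDL are evaluated at the positions of a word $\alpha \in (2^P)^\omega$, where $P$ is a finite set of propositions that is part of the input.
We only need that LDL contains LTL, admits all regular guards, and translates effectively into Büchi automata~\cite{vardi,fz}.
Given a family $\mathcal G$ of languages, $\ldl[\mathcal G]$ adds the formulas $\dia{G}\varphi$ for the languages $G \in \mathcal G$ over $2^P$, with
\[
(\alpha,k) \models \dia{G}\varphi \quad\text{iff}\quad \alpha_k\cdots\alpha_{l-1} \in G \text{ and } (\alpha,l) \models \varphi \text{ for some } l \ge k .
\]
The logic $\pdl[\mathcal G]$ extends PDL in the same way.
Here, letters are atomic programs, and $\dia{G}\varphi$ holds in a state if some path labeled by a word in $G$ leads to a state satisfying $\varphi$.
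As usual, $[G]\varphi$ abbreviates $\neg\dia{G}\neg\varphi$.
We identify $S \subseteq \nats$ with the \emph{distance guard} consisting of all words whose length is in $S$.

For a language $K$ of finite words, let $\cl(K)$ be the least robust class containing~$K$.
Its members are presented by terms, which are built from $K$ and finite automata using the closure operations.

\begin{theorem}
\label{thm:main}
For every language $K$ of finite words, the following are equivalent.
\begin{enumerate}
\item $K$ is regular.
\item Satisfiability for $\ldl[\cl(K)]$ is decidable.
\item Satisfiability for $\pdl[\cl(K)]$ is decidable.
\end{enumerate}
If $K$ is not regular, then the halting problem reduces to both problems.
\end{theorem}

Thus, if a class of guards is effectively closed under the operations above and has a non-regular member, then both logics are undecidable.

\begin{example}
\label{ex:tame}
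Let $K = \set{a^n \mid n \in S}$.
Every member of $\cl(K)$ is effectively definable in MSO with a predicate for the positions in $S$.
If $S$ is the set of squares or the Thue--Morse set, then the MSO theory of $(\nats,<,S)$ is decidable~\cite{er,ct}.
Hence, emptiness and inclusion are decidable for $\cl(K)$.
Nevertheless, Theorem~\ref{thm:main} applies.
\end{example}

For distance guards, we work with a normal form.
Let $\mathcal S$ be a finite family of subsets of $\nats$.
An \emph{$\mathcal S$-specification} consists of a Büchi automaton over $2^P$ and finitely many \emph{links} $p \leftrightarrow \dia{S}q$ with $p,q \in P$ and $S \in \mathcal S$.
A model is a word that is accepted by the automaton and satisfies every link at every position.

\begin{lemma}
\label{lem:spec}
The satisfiability problems for $\ldl[\mathcal S]$ and for $\mathcal S$-specifications reduce to each other.
The reduction to $\ldl[\mathcal S]$ uses only the LTL operators $\mathbf X$, $\mathbf F$, $\mathbf G$ and the operators $\dia S$.
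\end{lemma}

\begin{proof}
Given a specification, describe an accepting run by fresh propositions and assert each link under $\mathbf G$.
Given a formula, replace its subformulas $\dia{S}\psi$ from the inside out by fresh propositions $p$.
For each of them, add the conjunct $\mathbf G(q \leftrightarrow \psi)$ and the link $p \leftrightarrow \dia{S}q$, where $q$ is fresh.
Then translate the remaining LDL formula into a Büchi automaton.
\qed
\end{proof}

\section{Non-periodic Distance Guards are Undecidable}
\label{sec:distance}

In this section we prove the dichotomy for distance guards.

\begin{theorem}
\label{thm:distance}
Satisfiability for $\ldl[S,\co S]$ is decidable if, and only if, $S$ is ultimately periodic.
If $S$ is not ultimately periodic, then the halting problem reduces to satisfiability of $\set{S,\co S}$-specifications.
\end{theorem}

If $S$ is ultimately periodic, then both guards are regular.
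So fix a set $S$ that is not ultimately periodic.
Let $\chi$ be its characteristic sequence and let $\xi$ be given by Proposition~\ref{prop:ae}.
Section~\ref{sec:periodic} treats the case that $\xi$ is ultimately periodic, and Section~\ref{sec:aperiodic} the case that it is not.
Together with Lemma~\ref{lem:spec}, the two cases prove Theorem~\ref{thm:distance}.

\subsection{The Periodic Case}
\label{sec:periodic}

Here, a residue class of $S$ or $\co S$ has long gaps.
They allow us to copy counters, although a copy may be smaller than the original.

A \emph{counter system} has transitions $(u,Z,\delta,u')$, where $u,u'$ are control states, $Z$ is a set of counters, and $\delta$ assigns $-1$, $0$, or $1$ to each counter.
Such a transition permits a step from $(u,v)$ to $(u',v')$ if the valuation $v$ vanishes on $Z$ and $0 \le v' \le v+\delta$.
The step is \emph{exact} if $v' = v+\delta$.
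The following lemma is a form of Mayr's budget construction~\cite{mayr}.

\begin{lemma}
\label{lem:lossy}
From a Minsky machine $\mach$ one can construct a counter system with the following properties.
If $\mach$ halts, the system has an infinite exact run with bounded counters.
Otherwise, it has no infinite run from any configuration.
\end{lemma}

\begin{proof}
Add counters $\mathit{used}$ and $\mathit{free}$ to the counters $c_1,c_2$ of $\mach$.
An increment moves one unit from $\mathit{free}$ to $c_i$, a decrement moves one from $c_i$ to $\mathit{used}$, and a successful zero test moves one from $\mathit{free}$ to $\mathit{used}$.
In the halting state, the system may move units from $c_1$, $c_2$, and $\mathit{used}$ to $\mathit{free}$.
Once these three counters are zero, it may return to the initial state.
If $\mach$ halts after $n$ steps, then starting with $\mathit{free} = n$ yields the required run.

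Exact steps preserve the sum of the counters, and all other steps decrease it.
So every infinite run is eventually exact.
From then on, each simulation step increases $c_1+c_2+2\,\mathit{used}$ and each loop in the halting state increases $\mathit{free}$.
Both quantities are bounded, so the run contains a complete and exact simulation of $\mach$ up to its halting state.
\qed
\end{proof}

\begin{lemma}
\label{lem:periodic}
If $\xi$ is ultimately periodic, then the halting problem reduces to satisfiability of $\set{S,\co S}$-specifications.
\end{lemma}

\begin{proof}
Let $\pi$ be an eventual period of $\xi$.
The sequences $\chi$ and $\xi$ differ infinitely often on some residue class $r \in [0,\pi-1]$ modulo $\pi$, and $\xi$ is eventually constant on this class.
Let $S' = S$ if the constant is $0$, and $S' = \co S$ otherwise.
Then $T = \set{n \mid \pi n + r \in S'}$ is infinite and misses arbitrarily long intervals.
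Hence, for every $H$ there are arbitrarily large $l \in T$ with $(l,l+H] \cap T = \emptyset$.

Every $\set{T}$-specification can be turned into an $\set{S'}$-specification.
Expand each position into $\pi$ positions and keep the original letter at offset $0$.
For a link $p \leftrightarrow \dia{T}q$, let a fresh $q'$ hold exactly at offset $r$ of the expanded positions carrying $q$.
At offset $0$, the formula $\dia{S'}q'$ then has the truth value of $\dia{T}q$.
So it suffices to construct a $\set{T}$-specification.

Take the system from Lemma~\ref{lem:lossy}.
We require that the word contains at least one \emph{block}, and that blocks are disjoint finite intervals.
Each block is labeled with a bit $b$ and a transition $(u,Z,\delta,u')$, and its last position $s$ is its \emph{anchor}.
It encodes a valuation $v$ that vanishes on $Z$ and satisfies $v+\delta \ge 0$.
Namely, for each counter $i$, its positions $[s-v(i),s]$ carry $c_i^b$ and its position $s-v(i)-\delta(i)-1$ carries $t_i^b$.
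These propositions occur nowhere else.
All of this is $\omega$-regular.
Using links, we further require:
\begin{enumerate}
\item[(B1)] Every position carrying $t_i^b$ satisfies $[T]\neg c_i^{1-b}$.
\item[(B2)] The anchor of a block with bit $b$ and target state $u'$ is followed, at a distance in $T$, by the anchor of a block with bit $1-b$ and source state $u'$.
\end{enumerate}

In a model, (B2) yields an infinite chain of blocks.
Consider consecutive blocks of this chain, with anchors $s,s'$ and valuations $v,v'$.
Since $s'-s \in T$, (B1) shows that $s'-v(i)-\delta(i)-1$ does not carry $c_i^{1-b}$.
So $v' \le v+\delta$, and the chain is an infinite run.
Thus $\mach$ halts.

Conversely, let $v_0,v_1,\dots$ be the valuations of an exact run bounded by $n$.
Put $s_0 = n+1$ and $s_{j+1} = s_j + l_j$, where $l_j \in T$, $l_j > n+1$, and $(l_j,l_j+s_j] \cap T = \emptyset$.
Encode step $j$ in the block $[s_j-n-1,s_j]$ with bit $j \bmod 2$.
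Then (B2) holds.
For (B1), consider the position $x = s_j-v_{j+1}(i)-1$ and a later position $y$ carrying $c_i^{1-b}$.
We have $y = s_m-e$ with $m>j$ and $0 \le e \le v_m(i)$, so
\[ y-x = l_{m-1} + (s_{m-1}-e-x). \]
The second summand is at most $s_{m-1}$.
It is positive: for $m=j+1$ because $e \le v_{j+1}(i)$, and for $m>j+1$ because $s_{m-1}-n > s_j > x$.
Hence $y-x \notin T$.
\qed
\end{proof}

\subsection{The Aperiodic Case}
\label{sec:aperiodic}

Now there need not be any long gaps in which old information could be hidden.
We therefore simulate machines that never discard anything.

A \emph{monotone machine} has a finite control and finitely many registers over $\nats$, all with the same initial value.
A transition names at most one register and replaces its value by an arbitrary value that is at least as large.
It then requires a test $\rho = \sigma$, $\rho \ne \sigma$, or $\rho = \sigma+1$ on two registers to succeed.
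The machine accepts if it can reach its final state.
The common initial value is irrelevant, since tests only depend on differences.

\begin{lemma}
\label{lem:monotone}
The halting problem reduces to acceptance by monotone machines.
\end{lemma}

\begin{proof}
Represent each counter as $x-y$, where $x$ counts its increments and $y$ its decrements.
A zero test compares $x$ and $y$.
To add one to a register $\rho$, use an auxiliary register $\rho'$ with the same value.
First raise $\rho'$ and test $\rho' = \rho+1$, then raise $\rho$ and test $\rho = \rho'$.
\qed
\end{proof}

We will store the registers in windows that all see each other through the same factor of $\chi$.
The next lemma provides their locations.
It is the standard argument that central sets contain IP sets~\cite[Ch.~8]{furstenberg}.

\begin{lemma}
\label{lem:ip}
For every $H$ there are $0 = s_0 < s_1 < s_2 < \cdots$ with $s_{m+1}-s_m > H$ such that $\chi(s_m-s_j+d) = \xi(s_m-s_j+d) = \xi(d)$ for all $j<m$ and $d \in [0,H]$.
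\end{lemma}

\begin{proof}
Suppose that $s_0,\dots,s_m$ have been chosen.
A sufficiently long interval on which $\chi$ and $\xi$ agree contains an occurrence of $\xi(0)\cdots\xi(s_m+H)$ that starts at some $n>H$.
Put $s_{m+1} = s_m+n$.
For $j \le m$ and $d \in [0,H]$, both sequences take the value $\xi(s_m-s_j+d)$ at $s_{m+1}-s_j+d$.
This value is $\xi(d)$, trivially for $j=m$ and by induction for $j<m$.
\qed
\end{proof}

\begin{lemma}
\label{lem:aperiodic}
If $\xi$ is not ultimately periodic, then the halting problem reduces to satisfiability of $\set{S,\co S}$-specifications.
\end{lemma}

\begin{proof}
Fix a monotone machine.
We describe a finite word by regular conditions, which may use the following information at each position $y$ and for each proposition $q$: whether some $x \le y$ carrying $q$ has $y-x \in S$, and whether some such $x$ has $y-x \in \co S$.
Reversing the word and appending infinitely many padding letters turns such a description into an $\set{S,\co S}$-specification.

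If $q$ labels a single position $x \le y$, then the bit $\chi(y-x)$ is available at $y$.
More generally, a \emph{pattern} uses two propositions to assign bits to some positions.
It \emph{matches at} $y$ if each position $x \le y$ that has a bit has the bit $\chi(y-x)$.
Whether a pattern matches is available at $y$ as well.

\paragraph{The description.}
The word begins with a set-up zone, whose positions we number $-M,\dots,0$.
Three propositions single out the positions $-M$, $-r$, and~$0$, where $0<r\le M$.
A \emph{master pattern} assigns a bit $b_i$ to position $-i$ for each $i \in [0,M-1]$, and to no other position.
The description leaves $M$, $r$, and the $b_i$ unspecified.

The positive positions contain disjoint intervals, called \emph{windows}.
They alternate between write windows and read windows, beginning with a write window and ending with a read window.
We require:
\begin{enumerate}
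\item[(W1)] The master pattern matches at the first position of each window.
\item[(W2)] $\chi(y+M) = \chi(y)$ for each position $y$ in a window.
\item[(W3)] Each window has a position $y$ with $\chi(y+r) \ne \chi(y)$. The first such position is its \emph{center}.
\item[(W4)] $\chi(y-x) = \chi(y)$ whenever $y$ is in a read window and $x$ is the first position of an earlier write window.
\end{enumerate}

Each register $\rho$ has two patterns, called $\rho$ and $\rho^+$.
A write window with first position $x$ may \emph{write $n$ to $\rho$}, provided that $x+n$ is not beyond its center.
This means that the pattern $\rho$ assigns bits to $[x,x+n-1]$ and the pattern $\rho^+$ assigns bits to $[x,x+n]$.
These patterns assign no other bits.
We further require:
\begin{enumerate}
\item[(W5)] In each read window, all patterns $\rho$ and $\rho^+$ match at the center and at some later position of the window.
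The first such later position is the \emph{return} of the pattern.
\item[(W6)] In each read window, the return of $\rho$ is strictly before the return of $\rho^+$.
\item[(W7)] The first write window writes the same number to all registers.
The other write windows are labeled by the transitions of a control path from the initial to the final state.
Each writes exactly to the register named by its transition, if any, and the next read window performs the test.
The tests $\rho=\sigma$ and $\rho\ne\sigma$ compare the returns of $\rho$ and $\sigma$.
The test $\rho=\sigma+1$ requires the returns of $\rho$ and $\sigma^+$ to coincide.
\end{enumerate}
Given the available information, all these conditions are regular.

\paragraph{What the windows see.}
Assume (W1)--(W4) and let $\zeta = (b_0\cdots b_{M-1})^\omega$.
Every window $[s,s+w]$ satisfies
\begin{equation}
\label{eq:window}
\chi(s+d) = \zeta(d) \qquad\text{for all } d \in [0,w+M].
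\end{equation}
For $d<M$ this is (W1), and for larger $d$ it follows by induction from (W2).
Note that we never have to compare $w$ with $M$, which the description would have no means of doing.

By~\eqref{eq:window} and $r \le M$, all centers have the same offset
\[ c = \min\set{d \mid \zeta(d+r)\ne\zeta(d)}. \]
Let $[s,s+w]$ be a read window and let $x$ be the first position of an earlier write window.
If $0 \le e \le c \le d \le w$, then $s+d-e$ lies in the read window.
So (W4) and~\eqref{eq:window} give
\begin{equation}
\label{eq:shift}
\chi\big((s+d)-(x+e)\big) = \chi(s+d-e) = \zeta(d-e).
\end{equation}
Hence, a register pattern matches at the center if, and only if, each bit it has assigned at an offset $e$ of an earlier write window is $\zeta(c-e)$.
In that case, only the length $n$ of its longest segment so far matters.
By~\eqref{eq:shift}, its return has the offset
\[ f(n) = \min\set{d>c \mid \zeta(d-e) = \zeta(c-e) \text{ for all } e \in [0,n-1]}, \]
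provided that the window extends that far.
The function $f$ is defined on $[0,c+1]$, it is non-decreasing, and it does not depend on the window.

Call $n \in [0,c]$ a \emph{jump} if $f(n)<f(n+1)$, and let $n_0<n_1<\cdots$ be the jumps.
Since $f$ is non-decreasing and changes only at jumps,
\begin{equation}
\label{eq:jumps}
f(n_i) = f(n_j) \iff i=j, \qquad\qquad f(n_i) = f(n_j+1) \iff i=j+1 .
\end{equation}

\paragraph{From words to runs.}
Suppose that a word satisfies (W1)--(W7).
In a given read window, let $n$ be the largest number written to $\rho$ so far.
By (W5), the returns of $\rho$ and $\rho^+$ have the offsets $f(n)$ and $f(n+1)$.
By (W6), we have $n=n_i$ for some $i$, which we take as the value of $\rho$.
All registers start with the same value, values never decrease, and only the named register can change.
By~\eqref{eq:jumps}, the tests in (W7) have their intended meaning.
So the machine accepts.

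\paragraph{From runs to words.}
Suppose that the machine has an accepting run that starts with the value $0$ and uses values up to $k$.
We have to choose a set-up zone that provides $k+1$ jumps.
For a given $c$, let $f_\xi$ be defined like $f$, with $\xi$ in place of $\zeta$.
We use two bounds that do not depend on $c$.
\begin{itemize}
\item For each $n$ there is $B(n)$ with $f_\xi(n)-c \le B(n)$, since $\xi$ is uniformly recurrent.
\item For each $g$ there is $A(g)$ such that $f_\xi(n)-c > g$ whenever $A(g) \le n \le c+1$.
Indeed, $f_\xi(n)-c = \pi$ implies $\xi(i) = \xi(i+\pi)$ for $n$ consecutive values of~$i$.
For each $\pi \in [1,g]$, some $i$ violates this equation, as $\xi$ is not periodic.
By uniform recurrence, such violations occur with bounded gaps.
\end{itemize}
Choose $0=\ell_0<\ell_1<\cdots<\ell_{k+1}$ with $\ell_{i+1} \ge A(B(\ell_i))$.
Whenever $c \ge \ell_{k+1}$, we get $f_\xi(\ell_0)<\cdots<f_\xi(\ell_{k+1})$, so $f_\xi$ has at least $k+1$ jumps.

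By recurrence, there is $r>0$ with $\xi(d+r)=\xi(d)$ for all $d<\ell_{k+1}$.
Let $c$ be the least $d$ with $\xi(d+r)\ne\xi(d)$.
It exists, and $c \ge \ell_{k+1}$.
Put $w = f_\xi(c+1)$.
Again by recurrence, there is $M \ge r$ with $\xi(d+M)=\xi(d)$ for all $d \le w$.
Let $b_i=\xi(i)$ for $i<M$.
Then $\zeta$ and $\xi$ agree on $[0,w+M]$.
So $\zeta$ yields the same offset $c$, and $f = f_\xi \le w$.

Apply Lemma~\ref{lem:ip} with $H=w+M$ and use the windows $[s_m,s_m+w]$ for $m=1,2,\dots$, as many as the run requires.
The lemma yields (W1)--(W3) with $j=0$, and it yields (W4) with general $j$.
To give a register the value $i$, write $n_i$ to it, using the bit $\zeta(c-e)$ at offset $e$.
Then (W5)--(W7) follow from \eqref{eq:shift} and~\eqref{eq:jumps}.

Thus, the description is satisfiable exactly when the machine accepts, and Lemma~\ref{lem:monotone} completes the proof.
\qed
\end{proof}

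\section{Regular Guards are Maximal}
\label{sec:main}

We now prove Theorem~\ref{thm:main}.
Fix a non-regular language $K \subseteq \Sigma^*$.
Section~\ref{sec:limit} extracts a non-periodic set $S$ from $K$, and Section~\ref{sec:factors} simulates $\set{S,\co S}$-specifications by guards from $\cl(K)$.

\subsection{From Languages to Distances}
\label{sec:limit}

It is convenient to describe guards in MSO over finite words.
A tuple of set variables encodes a word $u$ over $\Sigma$ of the same length as the input, where every value of the tuple is read as some letter.
The logic $\mso[K]$ has the additional atoms $K(u,z)$.
Such an atom states that the prefix of $u$ of length $z$ is in $K$, where $z$ is a position.

\begin{lemma}
\label{lem:mso}
Every language defined by an $\mso[K]$ sentence is effectively in $\cl(K)$.
\end{lemma}

\begin{proof}
We follow the usual induction, in which the values of the free variables are part of the letters.
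Boolean connectives, quantifiers, and the addition of free variables correspond to Boolean operations, renamings, and inverse renamings.
Ordinary atoms and well-formedness of the encoding are regular.
For $K(u,z)$, let $h$ be the renaming that extracts $u$.
Let $\Gamma_1$ and $\Gamma_0$ be the sets of letters that do and do not carry $z$, respectively.
The atom defines $(h^{-1}(K) \cap \Gamma_0^*)\cdot\Gamma_1\Gamma_0^*$.
\qed
\end{proof}

A set $S\subseteq\nats$ is \emph{limit-definable} if there is an $\mso[K]$ formula $\theta(z)$, not referring to the letters of the input, with the following property.
For each $i$ there is $N_i>i$ such that, in all words of length at least $N_i$, the formula $\theta(i)$ holds if, and only if, $i \in S$.

\begin{lemma}
\label{lem:limit}
Some limit-definable set is not ultimately periodic.
\end{lemma}

\begin{proof}
Assume that all limit-definable sets are ultimately periodic.
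We show that $K$ is regular.
A word $v$ \emph{separates} $u$ and $u'$ if exactly one of $uv$ and $u'v$ is in $K$.
For $i \le z$, let $E(i,z)$ state that some two words of length $i$ have a shortest separating word of length $z-i$.
This relation is definable in $\mso[K]$, since $u$ and $u'$ have the same length and can be continued by the same word on the positions from $i$ on.
Let
\[ h(i) = \max\big(\set{i+1} \cup \set{z \mid E(i,z)}\big), \]
which exists because there are only finitely many words of length $i$.
If $av$ is a shortest word separating $u$ and $u'$, then $v$ is a shortest word separating $ua$ and $u'a$.
Hence, $E(i,z)$ and $z>i$ imply $E(i+1,z)$, and $h$ is non-decreasing.

The infinite set $O = \set{0,h(0),h(h(0)),\dots}$ is limit-definable.
To see this, take the maximum in the definition of $h$ only over the positions $z$ of the input.
Let $\theta$ define the least set of positions that contains $0$ and is closed under the resulting function.
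In words of length greater than $h(i)$, this function agrees with $h$ on $[0,i]$, so $\theta(i)$ is correct.

By assumption, consecutive elements of $O$ differ by at most some constant $b$.
For any $i$, there is $t \in O \cap [i,i+b]$, and thus $h(i) \le h(t) \le i+2b$.
So if two words of equal length can be separated at all, then some word of length at most $2b$ separates them.

Let the \emph{profile} of $u$ be $\set{v \mid |v| \le 2b,\ uv \in K}$.
We have shown that the profile of $ua$ is determined by the profile of $u$, the letter $a$, and the length $|u|$.
For profiles $X,Y$ and $a \in \Sigma$, let $S_{X,a,Y}$ be the set of lengths of the words $u$ such that $u$ has profile $X$ and $ua$ has profile $Y$.
These finitely many sets are limit-definable, and hence ultimately periodic.
So a finite automaton can maintain the profile of its input, by counting the length up to a common threshold and modulo a common period.
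It recognizes $K$ by accepting when the profile contains the empty word.
This contradicts the choice of $K$.
\qed
\end{proof}

\subsection{From Specifications to Forbidden Factors}
\label{sec:factors}

A guard only sees a finite factor, in which $\theta$ may still be wrong.
We therefore check each link on an infinite sequence of longer and longer factors.

\begin{lemma}
\label{lem:factors}
Let $S$ be limit-definable.
From an $\set{S,\co S}$-specification one can compute an alphabet $\Gamma$, sets $I,F \subseteq \Gamma$, and a language $G \in \cl(K)$ over $\Gamma$ such that the following are equivalent.
\begin{enumerate}
\item The specification has a model.
\item Some word in $\Gamma^\omega$ begins with a letter from $I$, has infinitely many letters from $F$, and has no factor in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta$ and the numbers $N_i$ witness that $S$ is limit-definable.
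The letters of $\Gamma$ are the transitions of the Büchi automaton, together with a \emph{marked} copy of each transition that leaves an accepting state.
A letter carries the propositions read by its transition.
Let $F$ consist of the marked letters, and let $I$ consist of the letters that leave an initial state.

For a finite word $u$, let $S^u$ be the set of positions satisfying $\theta$ in $u$, and let $\co{S}^u$ be the set of the other positions.
The language $G$ contains all two-letter words whose transitions are not consecutive.
It also contains every word $u$ that ends in a marked letter, has marked positions $m_1<\dots<m_k$ with $k \ge 3$, and satisfies one of the following for some link $p \leftrightarrow \dia{R}q$, where $R \in \set{S,\co S}$:
\begin{enumerate}
\item[(a)] Position $0$ carries $p$, and no position $i \le m_2$ in $R^u$ carries $q$.
\item[(b)] Position $0$ does not carry $p$, and some position $i \le m_{k-1}$ in $R^u$ carries $q$.
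\end{enumerate}
By Lemma~\ref{lem:mso}, $G$ is effectively in $\cl(K)$.

A word as in the second item is an accepting run.
Fix a position $x$ and a link, and consider the factors $u$ from $x$ to later marked positions.
As $u$ grows, $m_2$ stays fixed, $m_{k-1}$ tends to infinity, and $R^u$ eventually agrees with $R$ on every fixed initial segment.
So if $x$ carries $p$, then the failure of (a) shows that $\dia{R}q$ holds at $x$.
If $x$ does not carry $p$, then the failure of (b) shows that $\dia{R}q$ does not hold at $x$.
Hence, the run reads a model.

Conversely, take an accepting run on a model.
Mark positions $t_1<t_2<\cdots$ at which the run leaves an accepting state, and choose them so sparse that the following holds for all $j$.
Every formula $\dia{R}q$ of a link that holds at some $x \le t_j$ has a witness at a position at most $t_{j+1}$, and $t_{j+1}-t_j \ge N_i$ for all $i \le t_j$.
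In a factor that ends at a mark and has at least three marks, $\theta$ is then correct up to the penultimate mark.
Moreover, each formula $\dia{R}q$ that holds at its first position has a witness no later than its second mark.
Thus, neither (a) nor (b) applies.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
If $K$ is regular, then every term can be evaluated to a finite automaton, and both logics are decidable~\cite{fischerladner,vardi}.

Otherwise, let $S$ be given by Lemma~\ref{lem:limit}.
By Theorem~\ref{thm:distance} and Lemma~\ref{lem:factors}, the halting problem reduces to the existence of a word as in the second item of Lemma~\ref{lem:factors}.
We may assume that $\Gamma = 2^P$, by adding superfluous letters and putting them into $G$.
Consider the formula
\[ \dia{I}\ttrue \;\wedge\; [\Gamma^*]\big([G]\ffalse \wedge \dia{\Gamma^*F}\ttrue\big). \]
Read in $\ldl[\cl(K)]$, it defines exactly these words.
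Read in $\pdl[\cl(K)]$, it is satisfied by each such word, viewed as a path.
Conversely, in any transition system satisfying it, we can follow an edge labeled in $I$ and then repeatedly follow a path labeled in $\Gamma^*F$.
The label of the resulting infinite path has no factor in~$G$.
\qed
\end{proof}

The reductions map halting machines to satisfiable formulas, and validity of a linear-time formula is model checking against a system that generates all words.
This gives the following consequence.

\begin{corollary}
If $K$ is not regular, then the valid formulas of $\ldl[\cl(K)]$ and of $\pdl[\cl(K)]$ are not recursively enumerable, and model checking finite systems against $\ldl[\cl(K)]$ is undecidable.
\end{corollary}

\section{Some Non-regular Guards are Decidable}

\subsection{Distance Guards without Complement}

Theorem~\ref{thm:distance} needs both guards.
Let $D = \set{2^n \mid n \in \nats}$ and $L = \nats \setminus (D \cup \set{0})$.

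\begin{theorem}
\label{thm:powers}
Satisfiability for $\ldl[L]$ is decidable.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:spec}, we may consider an $\set{L}$-specification with links $p_i \leftrightarrow \dia{L}q_i$.
In a given word, let $Q_i$ be the set of positions carrying $q_i$, and let $P_i$ be the set of positions not carrying $p_i$.
The $i$-th link states that
\begin{equation}
\label{eq:link}
P_i = \set{x \in \nats \mid \text{all } y \in Q_i \text{ with } y>x \text{ lie in } x+D}.
\end{equation}
A nonzero integer has at most one representation $2^a-2^b$.
So two distinct translates of $D$ share at most one element, and the same holds for $-D$.

Given finitely many \emph{parameters} $z \in \ints$, always including $0$, we annotate each position with the information to which of the sets $\set{z}$, $z+D$, and $z-D$ it belongs.
A position in one of these sets is \emph{special}.
Call $Q_i$ \emph{tame} if it is finite or has an infinite intersection with $z+D$ for some $z \in \ints$.

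\paragraph{Tame links are regular.}
There is an MSO sentence $\psi_i$ over annotated words that holds for some choice of three parameters if, and only if, $Q_i$ is tame and \eqref{eq:link} holds.
If $Q_i \cap (z+D)$ is infinite, then $z$ is the only possible element of the right-hand side of~\eqref{eq:link}, and its membership can be checked with the parameter $z$.
Suppose that $Q_i$ is finite, with largest elements $y'<y$.
The right-hand side contains all $x \ge y$, and between $y'$ and $y$ it agrees with $y-D$.
Below $y'$, it can only contain the at most one element $z$ of $(y-D)\cap(y'-D)$.
So the parameters $y$, $y'$, and $z$ suffice.
The case $|Q_i| \le 1$ only needs $y$.

\paragraph{All links can be made tame.}
Take a model, fix parameters for its tame sets, and call the other indices \emph{wild}.
For wild $i$, the set $P_i$ is empty, and the distance from the elements of $Q_i$ to the nearest special position tends to infinity.
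Let $\aut$ be a Büchi automaton over annotated words that checks the $\omega$-regular part of the specification, $\psi_i$ for tame $i$, and $P_i=\emptyset$ for wild $i$.
Fix an accepting run.
There are $t,\pi>0$ such that, for all $n \ge t$ and any two states, $\aut$ has a path between them on $n$ non-special letters if, and only if, it has one on $n+\pi$ such letters.

Consider an element of a wild $Q_i$ that has $u \ge t$ positions to its left and $v \ge t$ positions to its right before the neighboring special positions.
We can replace these two parts of the run by parts of lengths $u'$ and $v+u-u'$, where $t \le u' < t+\pi$ and $u' \equiv u$ modulo $\pi$.
This leaves the annotation unchanged.
Do so infinitely often for each wild $i$.
Between any two modifications, leave an accepting state and an element of each wild $Q_i$ untouched.

The new word is accepted by $\aut$.
For wild $i$, the new set $Q_i$ has infinitely many elements at bounded distance from special positions, so it is tame.
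It also retains infinitely many old elements, of which only finitely many lie in any set $x+D$.
So both sides of~\eqref{eq:link} are empty.
We have obtained a model in which all $Q_i$ are tame.

\paragraph{The decision procedure.}
Let $\aut'$ check the $\omega$-regular part and all $\psi_i$.
It remains to decide whether $\aut'$ accepts a correctly annotated word for some parameters.
We express this in MSO over $(\nats,<)$, which is decidable~\cite{buchi}.
Represent integers in binary by a sign and a finite set, so that addition, order, congruences, and $D$ are definable.
Each special position is a parameter $z$ or has the form $z \pm 2^n$.
Hence, finitely many sets of exponents $n$ can assign a state of $\aut'$ to every special position, and we require consistency for positions with several such names.
Let $x<x'$ be consecutive special positions.
Whether $\aut'$ can pass from the state at $x$ to the state at $x'$, and whether it can visit an accepting state on the way, depends on these states, on the annotation of $x$, and on an effectively ultimately periodic condition on $x'-x$.
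Thus, the existence of an accepting run is expressible.
\qed
\end{proof}

\subsection{Beyond Visibly Pushdown Guards}

VLDL escapes Theorem~\ref{thm:main} because its renamings must preserve calls, returns, and local actions.
Under this restriction, maximality fails.
Let $\mathit{sq}(x)$ state that, for some positive square $n$, position $x$ starts a factor of $n$ calls followed by $n$ returns.
Let $\mathcal V$ be the class of languages definable in MSO with the matching relation of~\cite{alur} and the predicate $\mathit{sq}$.
This class contains all visibly pushdown languages and also languages that are not context-free.
It has all closure properties of a robust class, with renamings restricted to those preserving types.

\begin{proposition}
\label{prop:vldl}
Satisfiability for VLDL extended by guards from $\mathcal V$ is decidable.
\end{proposition}

\begin{proof}
The predicate $\mathit{sq}(x)$ holds in a factor if, and only if, it holds in the whole word and the return matching $x$ lies in the factor.
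So every formula translates into MSO with matching and $\mathit{sq}$.
Treating $\mathit{sq}$ as an annotation, we obtain a Büchi visibly pushdown automaton~\cite{alur}.
We must decide whether it accepts a correctly annotated word.

A \emph{peak} of height $n$ consists of $n$ calls followed by $n$ returns.
Let $R_n$ record between which states the automaton can read a correctly annotated peak of height $n$, and whether it can visit an accepting state while doing so.
Then $R_n$ is determined by $R_{n-1}$ and by whether $n$ is a square.
Since MSO over $(\nats,<)$ with the squares is decidable~\cite{er}, the finite set $\set{R_n \mid n \ge 1}$ is computable.

Replace every maximal peak by a fresh local letter naming its $R_n$.
The resulting words are those in which no position is annotated with $\mathit{sq}$ and no call is followed by a return, either directly or across a single fresh letter.
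This is a regular condition, so the problem reduces to emptiness of a Büchi visibly pushdown automaton, which is decidable~\cite{alur}.
\qed
\end{proof}

\section{Conclusion}

We have shown that no robust class of guards beyond the regular languages keeps LDL or PDL decidable.
The obstruction is always the same: a non-regular language defines a non-periodic set of distances in the limit, and every such set can be used to simulate a Minsky machine.
For distance guards in linear time, closure under complement alone suffices, and it cannot be dropped.

Three questions remain open.
Firstly, we used concatenation with regular languages to apply $K$ to prefixes, and we do not know whether Theorem~\ref{thm:main} holds without it.
Secondly, our branching-time result needs the closure $\cl(K)$, and we do not know whether Theorem~\ref{thm:distance} holds for $\pdl[S,\co S]$.
Sturmian sets are a natural test case.
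Finally, the guards in Proposition~\ref{prop:vldl} only attach additional information to well-matched factors.
It would be interesting to know whether every decidable extension of VLDL with the same closure properties is of this kind.

\begin{thebibliography}{99}

\bibitem{alur}
Alur, R., Madhusudan, P.: Visibly pushdown languages. In: STOC 2004, pp. 202--211. ACM (2004)

\bibitem{bednarczyk}
Bednarczyk, B.: Exploring non-regular extensions of propositional dynamic logic with description-logics features. Log. Methods Comput. Sci. 20(2) (2024)

\bibitem{bksz}
Boja\'nczyk, M., Kelmendi, E., Stefa\'nski, R., Zetzsche, G.: Extensions of $\omega$-regular languages. In: LICS 2020. ACM (2020), arXiv:2002.09393

\bibitem{buchi}
Büchi, J.R.: On a decision method in restricted second order arithmetic. In: Logic, Methodology and Philosophy of Science, pp. 1--11. Stanford University Press (1962)

\bibitem{ct}
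Carton, O., Thomas, W.: The monadic theory of morphic infinite words and generalizations. Inf. Comput. 176(1), 51--65 (2002)

\bibitem{er}
Elgot, C.C., Rabin, M.O.: Decidability and undecidability of extensions of second (first) order theory of (generalized) successor. J. Symb. Log. 31(2), 169--181 (1966)

\bibitem{fz}
Faymonville, P., Zimmermann, M.: Parametric linear dynamic logic. Inf. Comput. 253, 237--256 (2017)

\bibitem{fischerladner}
Fischer, M.J., Ladner, R.E.: Propositional dynamic logic of regular programs. J. Comput. Syst. Sci. 18(2), 194--211 (1979)

\bibitem{furstenberg}
Furstenberg, H.: Recurrence in Ergodic Theory and Combinatorial Number Theory. Princeton University Press (1981)

\bibitem{hkt}
Harel, D., Kozen, D., Tiuryn, J.: Dynamic Logic. MIT Press (2000)

\bibitem{hp}
Harel, D., Paterson, M.: Undecidability of PDL with $L=\set{a^{2^i} \mid i \ge 0}$. J. Comput. Syst. Sci. 29(3), 359--365 (1984)

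\bibitem{hps}
Harel, D., Pnueli, A., Stavi, J.: Propositional dynamic logic of nonregular programs. J. Comput. Syst. Sci. 26(2), 222--243 (1983)

\bibitem{hr}
Harel, D., Raz, D.: Deciding properties of nonregular programs. SIAM J. Comput. 22(4), 857--874 (1993)

\bibitem{hs}
Harel, D., Singerman, E.: More on nonregular PDL: Finite models and Fibonacci-like programs. Inf. Comput. 128(2), 109--118 (1996)

\bibitem{lls}
Löding, C., Lutz, C., Serre, O.: Propositional dynamic logic with recursive programs. J. Log. Algebr. Program. 73, 51--69 (2007)

\bibitem{mayr}
Mayr, R.: Undecidable problems in unreliable computations. Theor. Comput. Sci. 297, 337--354 (2003)

\bibitem{minsky}
Minsky, M.L.: Computation: Finite and Infinite Machines. Prentice-Hall (1967)

\bibitem{pnueli}
Pnueli, A.: The temporal logic of programs. In: FOCS 1977, pp. 46--57. IEEE (1977)

\bibitem{thomas}
Thomas, W.: A note on undecidable extensions of monadic second order successor arithmetic. Arch. Math. Logik 17, 43--44 (1975)

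\bibitem{vardi}
Vardi, M.Y.: The rise and fall of LTL. In: GandALF 2011. EPTCS 54 (2011)

\bibitem{wz}
Weinert, A., Zimmermann, M.: Visibly linear dynamic logic. Theor. Comput. Sci. 747, 100--117 (2018)

\bibitem{zkl}
Zetzsche, G., Kuske, D., Lohrey, M.: On Boolean closed full trios and rational Kripke frames. Theory Comput. Syst. 60(3), 438--472 (2017)

\end{thebibliography}

\end{document}
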